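\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{On the non-D-finiteness of the cluster generating functions\\ for the consecutive patterns 1423, 15234 and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaton, Conway and Guttmann showed that, for every $m\ge4$, the cluster generating function of the consecutive pattern $1m23\ldots(m-1)$ has infinitely many poles and is not D-finite. The case $m=4$ settled a conjecture of Elizalde and Noy.

We give a short proof of this theorem. Non-D-finiteness follows, for all $m$ at once, from one comparison of degrees and one residue at the origin, with no appeal to convergence, singularities or Galois theory. The poles are obtained separately, by pulling back a single one. The same residue also gives an elementary proof of the result of Di Vizio, Fernandes and Mishna that these series are not differentially algebraic.
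\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\pi$ and $\sigma$ be permutations. We say that $\pi$ contains $\sigma$ as a \emph{consecutive pattern} if some block of adjacent entries of $\pi$ is ordered like $\sigma$, and that $\pi$ \emph{avoids} $\sigma$ otherwise. Thus 326451 contains 1423, through the block 2645, while 15324 avoids it. If $c_n(\sigma)$ permutations of length $n$ avoid $\sigma$, we write
\[C_\sigma(x)=\sum_{n\ge0}c_n(\sigma)\frac{x^n}{n!}.\]
A power series is \emph{D-finite} if it satisfies a non-trivial linear differential equation over $\mathbb C(x)$. It is \emph{D-algebraic} if it satisfies a non-trivial polynomial one.

\citet{EN03,EN12} found that $1/C_\sigma$ is D-finite for many patterns, and conjectured in their second paper that it is not for $\sigma=1423$. This was confirmed by \citet{BCG18}, who also treated the patterns $1m23\ldots(m-1)$ of every length $m\ge4$. They solve a functional equation by iteration and locate infinitely many poles of the resulting infinite sum. At each pole they split the sum into a head and a tail, factor the tail, and rule out cancellation, with different arguments for even and odd $m$.

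The closest work to ours is that of \citet{DFM23}, who study equations $f(R(x))=a(x)f(x)+b(x)$ in general and deduce that the series of Beaton et al.\ are not even D-algebraic. They also point out a way around the poles. By their criteria it suffices to check that the series is not rational, and that an auxiliary equation has no solution of a prescribed kind. These criteria rest on difference Galois theory and on a theorem of \citet{BB95} in complex dynamics.

Our proof also comes down to two such checks, but reaches them by the chain rule alone. Substituting a functional equation into a minimal differential equation is a classical device. It appears in the proof by \citet{O25} of H\"older's theorem on the gamma function, and in the work of \citet{K03} on Bell numbers. The observation here is that only the second-highest coefficient of the differential equation need be examined, and only at the origin, where its residue forces the order of the equation to be zero.

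In Section~\ref{sec:main} we recall the functional equation and state the theorem. Section~\ref{ssec:Dfinite} proves non-D-finiteness, and Section~\ref{ssec:poles}, which is independent of it, finds the poles. Section~\ref{ssec:further} is a supplement on non-linear differential equations.

\section{Consecutive patterns of length 4 and length $m$}\label{sec:main}

Fix $m\ge4$, and put $\sigma=1m23\ldots(m-1)$ and $d=m-2\ge2$. A \emph{$k$-cluster} is a permutation covered by $k$ marked occurrences of $\sigma$, each overlapping the next. Let $s_{n,k}$ count the $k$-clusters of length $n$, with the convention $s_{1,0}=1$, and set
\[t_n=\sum_k(-1)^ks_{n,k},\qquad T(x)=1+\sum_{n\ge1}t_nx^n.\]
The cluster method of \citet{GJ79} gives $1/C_\sigma(x)=1-\sum_{n\ge1}t_nx^n/n!$. Dividing the $n$th coefficient by $n!$ does not affect D-finiteness \citep{S80}, so $1/C_\sigma$ is D-finite exactly when $T$ is.

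As shown by \citet{EN12} for $m=4$, and by \citet{BCG18} in general,
\begin{equation}\label{eqn:fe}
T(x)=1+A(x)\,T(B(x)),\qquad\text{where}\quad A(x)=\frac{x}{1+x},\quad B(x)=\frac{x}{1+x^d}.
\end{equation}
This determines the formal power series $T=1+x+\cdots$, and from now on it may be taken as the definition of $T$. Let $B_j$ be the $j$th iterate of $B$, with $B_0(x)=x$. Since $A(0)=B(0)=0$, iterating \eqref{eqn:fe} gives
\begin{equation}\label{eqn:sum}
T(x)=\sum_{n\ge0}\Pi_n(x),\qquad \Pi_n(x)=\prod_{j=0}^{n-1}A(B_j(x)).
\end{equation}

The result to be proved is the following. The meaning of a pole of \eqref{eqn:sum} is spelled out in Section~\ref{ssec:poles}.

\begin{thm}[{\citealp[Theorems 5 and 7]{BCG18}}]\label{thm:main}
For every $m\ge4$,
\begin{itemize}
\item[\textup{(a)}] the series $T$ is not D-finite, and
\item[\textup{(b)}] the sum \eqref{eqn:sum} has infinitely many poles in the complex plane.
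\end{itemize}
\end{thm}

\subsection{Non-D-finiteness}\label{ssec:Dfinite}

We need one preliminary fact, whose proof we postpone.

\begin{prop}\label{prop:irrational}
The series $T$ is not a rational function.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) (given Proposition~\ref{prop:irrational})]
Define the rational functions
\[g_k=\frac{1}{A\cdot(B')^k},\qquad h_k=\sum_{j=0}^{k-1}\frac{g_j'}{g_j}.\]
Since $B'(0)=1$, every $g_j$ has a simple pole at $0$, so $h_k$ has residue $-k$ there.

Equation \eqref{eqn:fe} says that $T(B)=g_0(T-1)$. Repeatedly differentiating and dividing by $B'$, we get by induction
\begin{equation}\label{eqn:chain}
T^{(k)}(B)=g_k\bigl(T^{(k)}+h_kT^{(k-1)}+\cdots\bigr)\qquad(k\ge1),
\end{equation}
where the dots stand for a $\mathbb C(x)$-linear combination of $1$ and the $T^{(j)}$ with $0\le j<k-1$.

Suppose that $T$ is D-finite, and let $r$ be least such that $1,T,\ldots,T^{(r)}$ are linearly dependent over $\mathbb C(x)$. By Proposition~\ref{prop:irrational}, $r\ge1$. Let $W$ be the $\mathbb C(x)$-span of $1$ and the $T^{(j)}$ with $0\le j<r-1$. Then $T^{(r-1)}\notin W$, and for some $u\in\mathbb C(x)$,
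\[T^{(r)}\equiv u\,T^{(r-1)}\pmod W.\]
The substitution $x\mapsto B(x)$ maps $W$ into itself, by \eqref{eqn:fe} and \eqref{eqn:chain}. Applying it to this congruence gives
\[g_r\,(u+h_r)\,T^{(r-1)}\equiv u(B)\,g_{r-1}\,T^{(r-1)}\pmod W,\]
and therefore
\begin{equation}\label{eqn:key}
u+h_r=B'\,u(B).
\end{equation}

Now $B'u(B)$ and $u$ have the same residue at $0$. Indeed, if we write $u=\rho/x+v'$ with $\rho\in\mathbb C$ and $v$ a Laurent series, then $B'u(B)=\rho B'/B+(v(B))'$, whose residue is again $\rho$. Taking residues in \eqref{eqn:key} gives $r=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irrational}]
Suppose that $T=P/Q$ in lowest terms, and let $n=\max(\deg P,\deg Q)$ be its degree. Since $T=1+x+\cdots$, we have $n\ge1$, and $x$ divides $P-Q$. Hence
\[T(B)=\frac{(1+x)\cdot(P-Q)/x}{Q}\]
has degree at most $n$. But degrees of rational functions multiply under composition, so $T(B)$ has degree $dn>n$.
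\end{proof}

For $r=1$, equation \eqref{eqn:key} is the logarithmic derivative of the auxiliary equation $y(B)=y/A$ of \citet{DFM23}. Deriving it directly for every $r$ is what makes their general theory unnecessary here.

\subsection{The poles}\label{ssec:poles}

The partial sums $T_N=\Pi_0+\cdots+\Pi_N$ are rational functions satisfying
\begin{equation}\label{eqn:partial}
T_0=1,\qquad T_{N+1}=1+A\,T_N(B).
\end{equation}
We call $p$ a \emph{pole} of \eqref{eqn:sum}, of order $k\ge1$, if the functions $(x-p)^kT_N(x)$ are regular at $p$ and their values there tend to a finite non-zero limit $c$. This is the property that \citet{BCG18} verify, and we compare it with the analytic notion after the proof. We use the same points as they do, and the same alternating series, but \eqref{eqn:partial} replaces their splitting of the sum.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By \eqref{eqn:partial}, the point $-1$ is a simple pole provided that the numbers $T_N(B(-1))$ are finite and have a finite non-zero limit.
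\begin{itemize}
\item If $d$ is odd, then $B$ maps $-1\mapsto\infty\mapsto0\mapsto0$, and $T_N(\infty)=2$ for $N\ge1$.
\item If $d$ is even, then $x<B(x)<0$ for $x<0$, so the orbit $-1\mapsto-\frac12\mapsto\cdots$ increases to the only fixed point, $0$. As $A(-\frac12)=-1$ and $-1<A<0$ on $(-\frac12,0)$, the sum \eqref{eqn:sum} at $-\frac12$ is $1-1+\alpha_2-\alpha_3+\cdots$ with $\alpha_n$ strictly decreasing to $0$. It therefore converges to a positive number.
\end{itemize}

Put $x_0=-1$, and let $x_{j+1}$ be any root of $x_j(1+x^d)=x$, so that $x_{j+1}\ne0$ and $B(x_{j+1})=x_j$. These points are distinct, because in both cases above the orbit of $-1$ never returns to $-1$. In particular, $A(x_{j+1})$ is finite and non-zero. So by \eqref{eqn:partial}, a pole of order $k$ at $x_j$ gives a pole of order $ke$ at $x_{j+1}$, where $e\ge1$ is the order of vanishing of $B(x)-x_j$ at $x_{j+1}$. By induction, every $x_j$ is a pole.
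\end{proof}

These poles are also singularities of the function to which \eqref{eqn:sum} converges. To see this, put $z=x^{-d}$ and note that $B(x)^{-d}=z+d+O(1/z)$. So for large $R$ the set
\[D=\{0\}\cup\{x\ne0:\Re(x^{-d})>R\}\]
is mapped into itself by $B$, and $|A|\le\frac12$ on $D$. Let $p=x_j$, with $k$ and $c$ as in the definition. The orbit of $p$ passes through $-1$, so $B_n(p)\in D$ for some $n$. On $E=B_n^{-1}(D)$ we have $|\Pi_{n+i}|\le2^{-i}|\Pi_n|$. Hence $\sum_i(x-p)^k\Pi_i(x)$ converges uniformly on $E$ near $p$, and
\[\sum_{i\ge0}\Pi_i(x)\sim\frac{c}{(x-p)^k}\qquad\text{as }x\to p\text{ in }E.\]
For even $m$, the negative number $B_n(p)$ is interior to $D$. Then $E$ is a neighbourhood of $p$, and the sum is meromorphic there with a pole in the ordinary sense. For odd $m$ we have $B_n(p)=0$, and $E$ contains a small sector with vertex $p$.

For odd $m$ the poles cannot be read as isolated singularities. The Julia set of $B$ is completely invariant, contains the parabolic fixed point $0$, has no isolated points, and is the closure of the iterated preimages of any one of its points \citep[\S4]{M06}. Since $B_2(-1)=0$, the iterated preimages of $-1$, all of which are poles, accumulate at every $x_j$. This has no bearing on Section~\ref{ssec:Dfinite}, where $T$ is only ever a formal power series.

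\subsection{A further generalisation}\label{ssec:further}

The proof of Theorem~\ref{thm:main} is complete. Combined with Ostrowski's choice of a least leading monomial, the argument of Section~\ref{ssec:Dfinite} also yields the following stronger statement.

\begin{thm}[\citealp{DFM23}]\label{thm:DA}
For every $m\ge4$, the series $T$ is not D-algebraic.
\end{thm}

\begin{proof}
Let $\phi$ be the endomorphism of the ring $\mathbb C(x)[y_0,y_1,\ldots]$ which acts on coefficients by $x\mapsto B(x)$, and on the variables by
\[\phi(y_0)=g_0(y_0-1),\qquad\phi(y_k)=g_k(y_k+h_ky_{k-1}+\cdots),\]
the latter being the right side of \eqref{eqn:chain} with $y_j$ in place of $T^{(j)}$. If $P$ vanishes at $(T,T',\ldots)$, then so does $\phi(P)$. Well-order the monomials lexicographically, comparing the exponents of higher-indexed variables first. For $M=\prod y_k^{e_k}$, the polynomial $\phi(M)$ is $(\prod g_k^{e_k})M$ plus a combination of smaller monomials of no greater total degree.

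Call $P$ \emph{stable} if $\phi(P)=\lambda P$ for some $\lambda\in\mathbb C(x)$. Suppose that $T$ is D-algebraic. A non-zero polynomial vanishing at $(T,T',\ldots)$ and having least leading monomial is then stable, and is not in $\mathbb C(x)$.

Among all stable polynomials outside $\mathbb C(x)$, choose a monic $P$ with least leading monomial, and let $y_r$ be its highest variable. Since $\partial\phi(P)/\partial y_r=g_r\,\phi(\partial P/\partial y_r)$, the polynomial $\partial P/\partial y_r$ is also stable, so by minimality it lies in $\mathbb C(x)$. Thus
\[P=y_r-Q(y_0,\ldots,y_{r-1}),\qquad\phi(P)=g_rP.\]
Let $f\prod y_k^{e_k}$ be the largest of the terms of $P$ of maximal total degree. Comparing coefficients of this monomial gives $f(B)\prod g_k^{e_k}=g_rf$. As $f$ and $f(B)$ have the same order at $0$, we get $\sum e_k=1$. So $P$ has total degree $1$.

If $r\ge1$, the coefficient $u$ of $y_{r-1}$ in $Q$ now satisfies \eqref{eqn:key}, which is impossible. If $r=0$, then $Q\in\mathbb C(x)$ satisfies $Q(B)=g_0(Q-1)$. Hence $(Q-T)(B)=g_0(Q-T)$, and comparing orders at $0$ forces $T=Q$. This contradicts Proposition~\ref{prop:irrational}.
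\end{proof}

\section{Conclusion}

For the patterns $1m23\ldots(m-1)$, a residue at the origin shows that the cluster generating function could be D-finite only by being rational, and a comparison of degrees shows that it is not rational. The same two facts exclude algebraic differential equations. The infinitely many poles, which are no longer needed for either conclusion, all arise from the one at $x=-1$.

\begin{thebibliography}{10}

\bibitem[Beaton et~al.(2018)Beaton, Conway, and Guttmann]{BCG18}
N.~R. Beaton, A.~R. Conway, and A.~J. Guttmann.
\newblock On consecutive pattern avoiding permutations of length 4, 5 and beyond.
\newblock \emph{Discrete Math. Theor. Comput. Sci.}, 19(2):\#8, 2018. arXiv:1704.08839.

\bibitem[Becker and Bergweiler(1995)]{BB95}
P.-G. Becker and W.~Bergweiler.
\newblock Hypertranscendency of conjugacies in complex dynamics.
\newblock \emph{Math. Ann.}, 301:463--468, 1995.

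\bibitem[Di~Vizio et~al.(2023)Di~Vizio, Fernandes, and Mishna]{DFM23}
L.~Di~Vizio, G.~Fernandes, and M.~Mishna.
\newblock Inhomogeneous order 1 iterative functional equations with applications to combinatorics, 2023.
\newblock arXiv:2309.07680.

\bibitem[Elizalde and Noy(2003)]{EN03}
S.~Elizalde and M.~Noy.
\newblock Consecutive patterns in permutations.
\newblock \emph{Adv. Appl. Math.}, 30:110--125, 2003.

\bibitem[Elizalde and Noy(2012)]{EN12}
S.~Elizalde and M.~Noy.
\newblock Clusters, generating functions and asymptotics for consecutive patterns in permutations.
\newblock \emph{Adv. Appl. Math.}, 49:351--374, 2012.

\bibitem[Goulden and Jackson(1979)]{GJ79}
I.~P. Goulden and D.~M. Jackson.
\newblock An inversion theorem for cluster decompositions of sequences with distinguished subsequences.
\newblock \emph{J. Lond. Math. Soc.}, s2-20:567--576, 1979.

\bibitem[Klazar(2003)]{K03}
M.~Klazar.
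\newblock Bell numbers, their relatives, and algebraic differential equations.
\newblock \emph{J. Combin. Theory Ser. A}, 102:63--87, 2003.

\bibitem[Milnor(2006)]{M06}
J.~Milnor.
\newblock \emph{Dynamics in One Complex Variable}.
\newblock Princeton University Press, third edition, 2006.

\bibitem[Ostrowski(1925)]{O25}
A.~Ostrowski.
\newblock Zum H\"olderschen Satz \"uber $\Gamma(x)$.
\newblock \emph{Math. Ann.}, 94:248--251, 1925.

\bibitem[Stanley(1980)]{S80}
R.~P. Stanley.
\newblock Differentiably finite power series.
\newblock \emph{European J. Combin.}, 1:175--188, 1980.

\end{thebibliography}

\end{document}
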